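\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{innerassum}{Assumption}
\newenvironment{assum}[1]{\renewcommand\theinnerassum{#1}\innerassum}{\endinnerassum}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Auction design with ambiguity and correlated values:\\ A Myerson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With Bayesian bidders, arbitrarily weak correlation lets a seller extract the surplus through side bets, and Myerson's auction ceases to be optimal. We show that ambiguity aversion restores a Myerson theorem. Values are affiliated, hazard rates are monotone, bidders may be asymmetric, and each type maximizes her worst-case payoff over a $\phi$-divergence ball around her conditional belief. When an explicit inequality says that correlation is weak relative to ambiguity, we find the optimal revenue and allocation over all static mechanisms: side bets are useless, bidders are fully insured, and the highest nonnegative virtual value wins. For the contamination model, under a curvature condition, we solve the problem at every strength of correlation. The virtual value then caps Myerson's inverse hazard rate, and it interpolates between the Myerson and Cr\'emer--McLean solutions.
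\end{abstract}

\section{Introduction}

This paper derives the optimal auction when values are correlated and bidders are ambiguity averse in the sense of Gilboa and Schmeidler (1989). The existing theory of optimal auctions for such bidders assumes independent values. Bose et al.\ (2006) show that the seller should fully insure the bidders. Baik and Hwang (2021) let the set of priors be a divergence ball and find the best transfers for a given allocation rule. Both papers determine the optimal allocation only for the contamination model.

Independence is not a harmless simplification. With Bayesian bidders, Myerson's (1981) solution breaks down under arbitrarily weak correlation, because the seller can use bets on the competitors' reports to extract all or nearly all of the surplus (Cr\'emer and McLean, 1988; McAfee and Reny, 1992). It is known that ambiguity can prevent full extraction (Lopomo et al., 2022). We ask what the optimal auction then is.

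Our first contribution is a Myerson theorem for affiliated values (Theorem~\ref{thm:main}). It holds for any number of asymmetric bidders with monotone hazard rates and for every $\phi$-divergence, with no restriction on the form of allocations or transfers. Let $h$ be a bidder's marginal inverse hazard rate. We measure by a number $\kappa$ how fast her set of priors moves with her type, relative to its size. If $\kappa h\le1$, the seller gains nothing from side bets. She should insure the bidders fully and allocate by the virtual value
\[
\theta-h(\theta)\,g'(X(\theta)),
\]
where $X$ is the winning probability and $g(X)$ is its worst-case counterpart. For relative entropy with a small radius $\eta$, the condition essentially asks that $h^2I\le\eta$, where $I$ is the Fisher information that the competitors' values carry about the bidder's own.

The reason is that the benefit and the cost of a bet are both proportional to its stake. The benefit is a lower information rent for higher types, and the cost is the ambiguity premium of the type who holds the bet. Proposition~\ref{prop:drift} compares the two, uniformly over all bets, and this gives an upper bound on revenue. To reach the bound we show that the optimal virtual values are monotone, although they depend on each other through the winning probabilities. We then replace the seller's coin flips by functions of the competitors' reports, which makes the lotteries ambiguous.

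Our second contribution goes beyond weak correlation (Theorem~\ref{thm:cap}). In the contamination model with weight $\eps$, under a curvature condition, the virtual value at every strength of correlation is
\[
\theta-\min\{(1-\eps)h(\theta),\ \eps/\sigma(\theta)\}.
\]
Here $\sigma$ is the rate at which the lowest profile of competitors becomes less likely as $\theta$ rises. Low types hold bets and earn no rent, and high types are fully insured. The formula gives Bose et al.'s auction at $\sigma=0$ and full extraction as $\eps\to0$. In the same model, Baik and Hwang's optimality of all-pay transfers survives weak correlation (Proposition~\ref{prop:allpay}).

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:apps} treats side bets and all-pay transfers. Section~\ref{sec:disc} reviews earlier work and lists what remains open.

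\section{Model}\label{sec:model}

\subsection{Agents and preferences}

A seller has one object, which is worthless to her, and faces $n\ge2$ bidders. Bidder $i$ privately knows her value $\theta_i\in\Theta=[\lo,\hi]$, where $\lo\ge0$. The seller believes that values have a strictly positive, continuously differentiable density $f$ on $\Theta^n$, and $\E$ denotes expectation under $f$. Let $F_i$ and $f_i$ be the marginal distribution and density, and let $h_i=(1-F_i)/f_i$.

Given $\theta_i=\theta$, the competitors' profile $z\in\Theta^{n-1}$ has law $P_{i,\theta}$ and density $p_i(z|\theta)$. We write $Q[\pi]$ for $\int\pi\,dQ$, and we omit the index $i$ when discussing one bidder. The \emph{score} is $s(\theta,z)=\partial_\theta\log p(z|\theta)$. It satisfies $P_\theta[s]=0$, and we put
\[
\bar s(\theta)=\max_z s(\theta,z),\qquad \sigma(\theta)=-\min_z s(\theta,z),\qquad I(\theta)=P_\theta[s^2].
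\]
All three vanish when values are independent.

\begin{assum}{D}
Type $\theta$ of bidder $i$ has the set of priors
\[
\Delta_{i,\theta}=\{Q\ll P_{i,\theta}:\ P_{i,\theta}[\phi_i(dQ/dP_{i,\theta})]\le\eta_i\},
\]
where $\eta_i>0$ and $\phi_i:[0,\infty)\to(-\infty,\infty]$ is convex, finite near $1$, and zero at $1$.
\end{assum}

Assumption D is in force throughout. A payoff schedule is a bounded measurable function $\pi$ of $z$. Its worst-case utility and its \emph{ambiguity premium} are
\[
\rho_\theta(\pi)=\inf_{Q\in\Delta_\theta}Q[\pi],\qquad R_\theta(\pi)=P_\theta[\pi]-\rho_\theta(\pi)\ge0 .
\]
The map $\rho_\theta$ is monotone, superadditive and positively homogeneous, and it commutes with adding constants.

\begin{example}\normalfont
(a) Relative entropy is $\phi(u)=u\log u$, and the $\chi^2$-divergence is $\phi(u)=(u-1)^2$.

\noindent(b) Contamination with weight $\eps\in(0,1)$ is the case $\phi=0$ on $[1-\eps,\infty)$ and $\phi=\infty$ elsewhere. Then $\rho_\theta(\pi)=(1-\eps)P_\theta[\pi]+\eps\essinf\pi$.
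\end{example}

For $p\in(0,1)$, the smallest probability that a prior can give to an event of reference probability $p$ is
\[
g(p)=\inf\{q\in[0,1]:d(q,p)\le\eta\},\qquad d(q,p)=p\,\phi\Big(\frac qp\Big)+(1-p)\,\phi\Big(\frac{1-q}{1-p}\Big).
\]
We define $g(0)$ and $g(1)$ as limits. Under contamination, $g(p)=(1-\eps)p$.

\begin{lemma}\label{lem:g}
The function $g$ is continuous, convex and nondecreasing, with $0\le g(p)<p$ on $(0,1)$. If $u$ takes values in $[0,1]$, then $\rho_\theta(u)\ge g(P_\theta[u])$. Equality holds if $u$ is an indicator with $P_\theta[u]<1$.
\end{lemma}

The next definition is our measure of correlation relative to ambiguity.

\begin{definition}
A bounded measurable $\kappa:\Theta\to[0,\infty)$ is a \emph{drift bound} if, for all $r<\hi$ and all payoff schedules $\pi$,
\[
\liminf_{\theta\downarrow r}\frac{\rho_\theta(\pi)-\rho_r(\pi)}{\theta-r}\ \ge\ -\kappa(r)R_r(\pi).
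\]
\end{definition}

In words, a bet with premium one cannot lose value faster than $\kappa$ as the type rises. Drift bounds always exist and can be read from the primitives. Let
\[
\nu(\theta)=\inf\{1/a:\ a>0,\ (1+a\,s(\theta,\cdot))P_\theta\in\Delta_\theta\}.
\]

\begin{proposition}\label{prop:drift}
(i) The map $\theta\mapsto\rho_\theta(\pi)$ is Lipschitz, uniformly over any uniformly bounded set of schedules.

\noindent(ii) The function $\bar s+\nu$ is a drift bound.

\noindent(iii) For relative entropy and the $\chi^2$-divergence, $\nu\le\max\{\sigma,\sqrt{I/\eta}\}$.

\noindent(iv) Under contamination, $(1-\eps)\sigma/\eps$ is a drift bound.
\end{proposition}

Both results are proved in Appendix~\ref{app:model}.

\subsection{Mechanism design}

As in Bose et al.\ (2006) and Baik and Hwang (2021), mechanisms are static and bidders do not hedge by randomizing their reports. The revelation principle then applies. A mechanism $(x,t)$ consists of a measurable allocation rule, with $x_i\ge0$ and $\sum_ix_i\le1$, and bounded measurable transfers $t_i$. The seller may choose the bound as large as she likes.

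We write $x_i(r,z)$ and $t_i(r,z)$ when bidder $i$ reports $r$ and the others report $z$. Omitting $i$, let
\begin{gather*}
x_r=x(r,\cdot),\qquad \pi_r=rx_r-t(r,\cdot),\qquad X(r|\theta)=P_\theta[x_r],\\
X(\theta)=X(\theta|\theta),\qquad U(\theta)=\rho_\theta(\pi_\theta),\qquad R(\theta)=R_\theta(\pi_\theta).
\end{gather*}
For an allocation rule called $y$ we write $Y$ in place of $X$.

\begin{definition}
A mechanism is \emph{feasible} if, for every bidder and all $\theta,r\in\Theta$,
\[
U(\theta)\ge0\qquad\text{and}\qquad U(\theta)\ge\rho_\theta\big(\pi_r+(\theta-r)x_r\big).
\]
It gives \emph{full insurance} if each $\pi_r$ is constant. It is \emph{deterministic} if each $x_i$ takes values in $\{0,1\}$. An allocation rule is \emph{monotone} if each $x_i(r,z)$ is nondecreasing in $r$ and nonincreasing in $z$.
\end{definition}

Expected revenue is
\begin{equation}\label{eq:rev}
\Rev(x,t)=\E\sum_it_i=\sum_i\int_\Theta\big[\theta X_i(\theta)-U_i(\theta)-R_i(\theta)\big]dF_i(\theta),
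\end{equation}
and $\OPT$ is its supremum over feasible mechanisms. We use three further assumptions.

\begin{assum}{A}
Values are affiliated, that is, $\log f$ is supermodular.
\end{assum}
\begin{assum}{H}
Each $h_i$ is nonincreasing.
\end{assum}
\begin{assum}{W}
Each bidder has a drift bound with $\kappa_ih_i\le1$ on $\Theta$.
\end{assum}

By Theorem 5 of Milgrom and Weber (1982), Assumption A makes $P_\theta[u]$ nonincreasing in $\theta$ for every bounded nonincreasing $u$. Hence a monotone rule satisfies
\begin{equation}\label{eq:mono}
X(r|\theta)\le X(v)\ \text{ if }r\le v\le\theta,\qquad X(r|\theta)\ge X(v)\ \text{ if }\theta\le v\le r .
\end{equation}
Assumption W says that correlation is weak relative to ambiguity. For any given ambiguity, Proposition~\ref{prop:drift} shows that it holds for all densities close enough to a product density in the $C^1$ norm.

\section{Main Result}\label{sec:main}

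\subsection{Statement}

For an allocation rule $x$, define the concave functional
\[
J(x)=\E\sum_i\big[\theta_ix_i-h_i(\theta_i)\,g_i(X_i(\theta_i))\big].
\]
Let $g_i^*(\lambda)=\max_{p\in[0,1]}\{\lambda p-g_i(p)\}$, and write $\lambda\in\partial g_i(p)$ if $p$ attains this maximum. For measurable $\lambda_i:\Theta\to[0,\infty)$ with $h_i\lambda_i$ bounded, define
\[
\Gamma(\lambda)=\E\max\Big\{0,\ \max_i\big[\theta_i-h_i(\theta_i)\lambda_i(\theta_i)\big]\Big\}+\sum_i\E\big[h_i(\theta_i)\,g_i^*(\lambda_i(\theta_i))\big].
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions A, H and W hold.

\noindent(i) $\OPT=\max_xJ(x)=\min_\lambda\Gamma(\lambda)$. Feasible deterministic full insurance mechanisms come arbitrarily close to this revenue.

\noindent(ii) $\Gamma$ has a minimizer $\lambda^*$ whose virtual values $\psi_i^*(\theta)=\theta-h_i(\theta)\lambda_i^*(\theta)$ are nondecreasing. A rule $x$ maximizes $J$ if and only if, almost everywhere,
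\[
\sum_i\psi_i^*(\theta_i)x_i=\max\{0,\psi_1^*(\theta_1),\dots,\psi_n^*(\theta_n)\}\quad\text{and}\quad\lambda_i^*(\theta_i)\in\partial g_i(X_i(\theta_i))\ \text{ for all }i.
\]

\noindent(iii) Every feasible mechanism satisfies $\Rev(x,t)\le J(x)-\sum_i\E[(1-\kappa_ih_i)R_i]$.

\noindent(iv) Let $\lambda^*$ be any minimizer with nondecreasing virtual values. Let $x^*$ award the object to the highest positive virtual value, breaking ties by index. Suppose that the maximum in (ii) is almost surely attained by only one of its $n+1$ entries, and that $X_i^*(\theta)<1$ for $\theta<\hi$. Then $\OPT$ is attained by $x^*$ with the transfers
\[
t_i^*(r,z)=r\,x_i^*(r,z)-\int_{\lo}^rg_i(X_i^*(v))\,dv .
\]
\end{theorem}

If the inequality in Assumption W is strict, part (iii) shows that any optimal mechanism has $R_i=0$ almost everywhere. Side bets are then strictly harmful. The proof of part (ii) is constructive: the virtual values are limits of a monotone iteration.

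\begin{corollary}\label{cor:main}
Suppose that Assumptions A and H hold.

\noindent(i) For relative entropy, Theorem~\ref{thm:main} applies whenever $h_i\big(\bar s_i+\max\{\sigma_i,\sqrt{I_i/\eta_i}\}\big)\le1$ for all $i$.

\noindent(ii) Under contamination, it applies whenever $(1-\eps_i)\sigma_ih_i\le\eps_i$ for all $i$. The full insurance auction with virtual values $\theta-(1-\eps_i)h_i(\theta)$ is then exactly optimal.
\end{corollary}

\begin{proof}
The conditions come from Proposition~\ref{prop:drift}. In (ii), $\lambda_i\equiv1-\eps_i$ gives $\Gamma(\lambda)=\max J$, since $J$ is linear. The virtual values are continuous, strictly increasing, and equal to $\hi$ at $\hi$. So Theorem~\ref{thm:main}(iv) applies.
\end{proof}

The two cases differ in kind. Under contamination the seller uses reserve prices, and they depend only on the marginal distributions. Under relative entropy, $g$ vanishes on $[0,1-e^{-\eta}]$. A type who wins with probability below $1-e^{-\eta}$ therefore has virtual value equal to her value, and no reserve price excludes her.

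\subsection{Proof}

The proof has three steps, whose details are in Appendix~\ref{app:main}. The first is a bound on revenue that holds for any correlation.

\begin{proposition}\label{prop:upper}
Let $\kappa_i$ be drift bounds. Let $\mu_i:\Theta\to[0,\infty)$ be continuous, with $\mu_i(\hi)=0$ and $F_i+\mu_i$ nondecreasing. Every feasible mechanism satisfies
\[
\Rev(x,t)\le\E\sum_i\Big[\theta_ix_i-\frac{\mu_i}{f_i}\,g_i(X_i)-\Big(1-\frac{\kappa_i\mu_i}{f_i}\Big)R_i\Big].
\]
\end{proposition}

The proof rests on the envelope inequality $U'\ge g(X)-\kappa R$. Spending one unit of premium on type $\theta$ costs the seller $f_i(\theta)$. It lowers the rent of each of the $1-F_i(\theta)$ higher types by at most $\kappa_i(\theta)$. Under Assumption W this never pays.

The second step solves the allocation problem.

\begin{proposition}\label{prop:alloc}
Under Assumptions A and H, $\max J=\min\Gamma$ and Theorem~\ref{thm:main}(ii) holds. Moreover, $\max J$ is approached by continuous monotone rules $y$ with $0<y_i<1$.
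\end{proposition}

Two forces act on the virtual value $\theta-h(\theta)g'(X(\theta))$ as $\theta$ rises with the virtual value held fixed. The factor $h$ falls by Assumption H. The factor $g'(X)$ falls too, because a higher type expects stronger competitors. Both raise the virtual value, so no monotonicity constraint binds.

The third step implements such rules. A coin flip is not ambiguous, so a lottery run by the seller can leave more rent than $g(X)$. We therefore run it on the fine digits of the reports.

\begin{proposition}\label{prop:impl}
Suppose that Assumption A holds, and let $y$ be a continuous monotone rule with $0<y_i<1$. There are feasible deterministic full insurance mechanisms whose revenues converge to $J(y)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} with $\mu_i=1-F_i$ gives (iii). With Assumption W, it follows that $\OPT\le\max J$. Propositions~\ref{prop:alloc} and~\ref{prop:impl} give the reverse inequality, and hence (i) and (ii).

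For (iv), identity \eqref{eq:gap} below shows that every maximizer of $J$ equals $x^*$ almost everywhere. So $J(x^*)=\OPT$. The rule $x^*$ is monotone. By \eqref{eq:mono} and $g(p)\le p$, Lemma~\ref{lem:ic} below applies with $q=g(X^*)$. Hence $(x^*,t^*)$ is feasible and earns $J(x^*)$.
\end{proof}

\section{Optimal transfers: side bets and all-pay payments}\label{sec:apps}

In this section bidder $i$ has contamination priors with weight $\eps_i$, and Assumption A holds. The proofs are in Appendix~\ref{app:apps}.

\subsection{Side bets}

We now drop Assumption W. Let $\ell_i(\theta)=p_i(\lo,\dots,\lo\,|\,\theta)$ be the likelihood of the lowest profile of competitors. Affiliation makes the score nondecreasing in $z$, so $\sigma_i=-\ell_i'/\ell_i$. With the convention $\eps_i/0=\infty$, define
\[
m_i=\min\{(1-\eps_i)h_i,\ \eps_i/\sigma_i\},\qquad \widetilde F_i=F_i+\frac{f_im_i}{1-\eps_i}.
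\]
Note that $\widetilde F_i\le1$, with equality exactly where $m_i=(1-\eps_i)h_i$.

\begin{assum}{C}
Each $\ell_i$ is concave and each $\widetilde F_i$ is nondecreasing.
\end{assum}

Let $\theta_i^*$ be the lowest type at which $\widetilde F_i=1$.

\begin{theorem}\label{thm:cap}
Under Assumptions A, H and C,
\[
\OPT=\E\max\Big\{0,\ \max_i\big[\theta_i-m_i(\theta_i)\big]\Big\}.
\]
This revenue is approached by feasible deterministic mechanisms of the following form. Types $\theta\ge\theta_i^*$ are fully insured. Types $\theta<\theta_i^*$ have zero utility, and they pay a fee for a prize that is awarded if all competitors report values near $\lo$.
\end{theorem}

The cap is the price of removing rent with a bet. The most efficient bet is on the lowest profile, and it removes the rent created by a unit of winning probability at a premium of $\eps/\sigma$. Leaving that rent to all higher types costs $(1-\eps)h$. The seller takes the cheaper option.

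\begin{example}\normalfont
Let $n=2$, $\Theta=[0,1]$, $\eps_1=\eps_2=\eps$ and $f=1+\gamma(2\theta_1-1)(2\theta_2-1)$ with $0<\gamma<1$. The marginals are uniform and $\ell(\theta)=1+\gamma-2\gamma\theta$. The function $\widetilde F$ is the minimum of $1$ and an affine function that exceeds $1$ at $\theta=1$. So Assumptions A, H and C hold for \emph{all} $\gamma$ and $\eps$. The virtual value is
\[
\max\Big\{(2-\eps)\theta-(1-\eps),\ \ (1+\eps)\theta-\frac{\eps(1+\gamma)}{2\gamma}\Big\}.
\]
By Proposition~\ref{prop:upper} with $R=0$, full insurance earns at most the virtual surplus of the first term, and by Lemma~\ref{lem:ic} it earns exactly that. The second term matters only if it is positive at the zero of the first. Hence full insurance is optimal if and only if
\[
\gamma\,(2-2\eps-\eps^2)\le\eps(2-\eps).
\]
For $\eps=1/5$ this reads $\gamma\le3/13$. Beyond the threshold the seller uses bets and lowers the reserve price. As $\eps\to0$, revenue tends to the full surplus.
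\end{example}

\subsection{All-pay payments}

Baik and Hwang (2021) call a mechanism \emph{winner-favored} if, for each report $r<\hi$, no payment made on winning exceeds a payment made on losing. With independent values they show that all-pay transfers are the best in this class. With affiliated values and Bayesian bidders, the war of attrition does better (Krishna and Morgan, 1997). Ambiguity restores the result for independent values.

Let bidders be symmetric, and let $x$ be a deterministic efficient rule. Put $G(r|\theta)=P_\theta(\max_jz_j<r)$, and let $G_1$ be its derivative in $r$.

\begin{proposition}\label{prop:allpay}
Suppose that $(1-\eps)\sigma h\le\eps$ and that $\theta G_1(r|\theta)$ is nondecreasing in $\theta$. Among feasible winner-favored mechanisms with allocation $x$, revenue is maximized by one in which each report $r<\hi$ pays, win or lose,
\[
t^A(r)=(1-\eps)\int_{\lo}^rv\,G_1(v|v)\,dv .
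\]
\end{proposition}

The second hypothesis is Krishna and Morgan's condition for a monotone all-pay equilibrium.

\section{Discussion}\label{sec:disc}

\subsection{Related literature}

\paragraph{Auctions with ambiguity.} Full insurance and the bound $U'\ge\rho(x)$ for independent values are due to Bose et al.\ (2006). Bodoh-Creed (2012) and Wolitzky (2016) develop envelope conditions for maxmin agents. We take the divergence model from Baik and Hwang (2021). Theorem~\ref{thm:main} determines the allocation for $\phi$-divergences, which they leave open, and it removes independence. Dynamic mechanisms can extract more (Bose and Daripa, 2009; Ahn et al., 2026).

\paragraph{Nonlinear virtual surplus.} For independent values, the objective $J$ appears in Gershkov et al.\ (2022), where $g$ describes an attitude to objective risk. They solve the symmetric case. Andreyanov et al.\ (2026) solve the asymmetric case under smoothness and a regularity condition that rules out ironing. Both use Border's characterization of reduced forms for independent types. Our argument works with ex post allocations, so it allows correlation, kinks in $g$ and ties. Obtaining monotone rules by regularization is an idea of Gershkov et al.\ (2013). Replacing lotteries by other agents' types is an idea of Chen et al.\ (2019).

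\paragraph{Correlated values.} Risk aversion and limited liability restrict surplus extraction (Robert, 1991; Demougin and Garvie, 1991), and Es\H{o} (2005) finds an optimal auction for risk averse bidders with two types. Lopomo et al.\ (2022) study when full extraction is possible under ambiguity with finitely many types, including for maxmin agents. They also give conditions under which Knightian incentive constraints force simple contracts. In our model bets remain feasible, and the seller decides whether they are worth their cost. Concavity of a likelihood in the type has been used to control nonlocal deviations in single-agent contracting with a public signal (Riordan and Sappington, 1988; Gary-Bobo and Spiegel, 2006). To our knowledge, no earlier paper finds the optimal auction for maxmin bidders with a continuum of correlated values.

\subsection{Conclusion}

With ambiguity averse bidders, the theory of optimal auctions for independent values extends to a range of correlated priors, and the size of that range can be computed. Several questions remain. When virtual values tie, and in Theorem~\ref{thm:cap}, we construct only mechanisms that approach the optimal revenue. When correlation is strong and Theorem~\ref{thm:cap} does not apply, we have only the upper bound of Proposition~\ref{prop:upper}. We have not treated interdependent values or an ambiguity averse seller.

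\appendix

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
The function $d$ is jointly convex, being a sum of perspectives of $\phi$. So $\{d\le\eta\}$ is a convex set, and its lower boundary $g$ is convex. Since $\phi$ is continuous at $1$, we have $d(q,p)\to0$ as $q\to p$, which gives $g(p)<p$. Thus $g(0)=0$, and a nonnegative convex function that vanishes at $0$ is nondecreasing. It is continuous because its endpoint values are limits.

Let $p=P_\theta[u]$. If $p\in\{0,1\}$, then $\rho_\theta(u)=p\ge g(p)$, with equality at $p=0$. Otherwise take $Q=LP_\theta\in\Delta_\theta$. Jensen's inequality for the measures $uP_\theta/p$ and $(1-u)P_\theta/(1-p)$ gives $d(Q[u],p)\le P_\theta[\phi(L)]\le\eta$. So $Q[u]\ge g(p)$. If $u$ is an indicator and $d(q,p)\le\eta$, the density $\frac qpu+\frac{1-q}{1-p}(1-u)$ defines a prior in $\Delta_\theta$ with $Q[u]=q$. This gives equality.
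\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
For types $\theta$ and $r$, let $M=\max_zp(z|\theta)/p(z|r)\ge1$. We claim that
\begin{equation}\label{eq:transport}
R_\theta(\pi)\le M\,R_r(\pi).
\end{equation}
Take $LP_\theta\in\Delta_\theta$. Put $w=p(\cdot|\theta)/(Mp(\cdot|r))\in(0,1]$ and $L'=wL+1-w$. Then $L'\ge0$ and $P_r[L']=1$. By convexity and $\phi(1)=0$,
\[
P_r[\phi(L')]\le P_r[w\,\phi(L)]=P_\theta[\phi(L)]/M\le\eta .
\]
So $L'P_r\in\Delta_r$, and $R_r(\pi)\ge P_r[(1-L')\pi]=P_\theta[(1-L)\pi]/M$. Taking the supremum over $L$ proves \eqref{eq:transport}.

(i) We have $M\le1+C|\theta-r|$ for a constant $C$, and $R_r(\pi)\le2\sup|\pi|$. Applying \eqref{eq:transport} in both directions shows that $R_\theta(\pi)$ is Lipschitz in $\theta$, uniformly as claimed. The same holds for $P_\theta[\pi]$.

(ii) The function $\nu$ is bounded because $s$ is bounded and $\phi$ is continuous at $1$. It is measurable because the infimum may be taken over rational $a$. As $\theta\downarrow r$, we have $M=1+(\theta-r)\bar s(r)+o(\theta-r)$. By \eqref{eq:transport},
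\[
\rho_\theta(\pi)-\rho_r(\pi)\ge P_\theta[\pi]-P_r[\pi]-(M-1)R_r(\pi).
\]
So the lower limit of the difference quotient is at least $P_r[s\pi]-\bar s(r)R_r(\pi)$. If $(1+as)P_r\in\Delta_r$, then $P_r[\pi]+aP_r[s\pi]\ge\rho_r(\pi)$. Hence $P_r[s\pi]\ge-\nu(r)R_r(\pi)$.

(iii) The density $1+as$ is nonnegative if $a\sigma\le1$, and its $\chi^2$-divergence is $a^2I$. Its relative entropy is no larger, since $u\log u\le u(u-1)$.

(iv) Let $c=\pi-\essinf\pi$. The essential infimum does not depend on $\theta$, and $P_\theta[s]=0$. Hence
\begin{equation}\label{eq:contam}
\frac{d}{d\theta}\rho_\theta(\pi)=(1-\eps)P_\theta[sc],\qquad R_\theta(\pi)=\eps P_\theta[c].
\end{equation}
The claim follows from $s\ge-\sigma$ and $c\ge0$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a bidder. Feasibility gives $U(\theta)\ge\rho_\theta(\pi_r)-|\theta-r|$. By Proposition~\ref{prop:drift}(i), $U(\theta)\ge U(r)-C|\theta-r|$ for all $\theta$ and $r$, so $U$ is Lipschitz. For $\theta>r$, feasibility and superadditivity give
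\begin{equation}\label{eq:down}
\frac{U(\theta)-U(r)}{\theta-r}\ge\frac{\rho_\theta(\pi_r)-\rho_r(\pi_r)}{\theta-r}+\rho_\theta(x_r).
\end{equation}
Let $\theta\downarrow r$. By Proposition~\ref{prop:drift}(i) and Lemma~\ref{lem:g}, $U'\ge g(X)-\kappa R$ almost everywhere. Since $U\ge0$ and $F+\mu$ is nondecreasing, integration by parts gives
\[
\int U\,dF\ \ge\ -\int U\,d\mu\ =\ U(\lo)\mu(\lo)+\int\mu\,U'\,d\theta\ \ge\ \int\mu\,[g(X)-\kappa R]\,d\theta .
\]
Substitute this into \eqref{eq:rev}.
\end{proof}

For bounded functions $\psi_i$ on $\Theta$ and $\tau>0$, define the \emph{logit rule}
\[
y_i=\frac{e^{\psi_i(\theta_i)/\tau}}{1+\sum_je^{\psi_j(\theta_j)/\tau}}.
\]
It takes values in $(0,1)$. It is continuous and monotone if the $\psi_i$ are continuous and nondecreasing. Adding $\tau$ times the entropy of the lottery $y$ to $\sum_i\psi_iy_i$ gives $\tau\log(1+\sum_je^{\psi_j/\tau})$. Therefore
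\begin{equation}\label{eq:logit}
\max\{0,\psi_1,\dots,\psi_n\}-\sum_i\psi_iy_i\le\tau\log(n+1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:alloc}]
\emph{Step 1: the duality gap.} Given $\lambda$, put $\psi_i=\theta_i-h_i\lambda_i$. Since $\E[h_i\lambda_ix_i]=\E[h_i\lambda_iX_i]$,
\begin{equation}\label{eq:gap}
\Gamma(\lambda)-J(x)=\E\Big[\max\{0,\psi_1,\dots,\psi_n\}-\sum_i\psi_ix_i\Big]+\sum_i\E\Big[h_i\big(g_i(X_i)+g_i^*(\lambda_i)-\lambda_iX_i\big)\Big].
\end{equation}
All integrands are nonnegative, so $J\le\Gamma$. The set of allocation rules is convex and weakly compact in $L^2$, and $J$ is concave and norm continuous on it. So $J$ attains its maximum.

\emph{Step 2: a smoothed fixed point.} Fix an integer $k\ge1$ and put $\tau=1/k$. Let $g_{ik}$ be the $k$th Bernstein polynomial of $g_i$. It is convex and nondecreasing, takes values in $[0,1]$, and converges to $g_i$ uniformly as $k\to\infty$. For a profile $\psi$ of bounded nondecreasing functions, let
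\[
\Phi_i(\theta,a;\psi)=\int\frac{e^{a/\tau}}{1+e^{a/\tau}+\sum_{j\ne i}e^{\psi_j(z_j)/\tau}}\,dP_{i,\theta}(z).
\]
This is continuous in $(\theta,a)$, increasing in $a$ and nonincreasing in $\psi$. By Assumption A it is nonincreasing in $\theta$. Consider the equation
\begin{equation}\label{eq:root}
a+h_i(\theta)\,g_{ik}'\big(\Phi_i(\theta,a;\psi)\big)=\theta .
\end{equation}
The left side is continuous in $(\theta,a)$, and it increases in $a$ with slope at least one. So there is a unique root $a=(T\psi)_i(\theta)$. The root is continuous in $\theta$ and lies in $[\theta-h_i(\theta)g_{ik}'(1),\theta]$.

The function $g_{ik}'$ is nonnegative and nondecreasing. With Assumption H, this makes the left side of \eqref{eq:root} nonincreasing in $\theta$ and in $\psi$. Hence $(T\psi)_i$ is nondecreasing in $\theta$, and $T$ preserves the pointwise order.

Start from $\psi_i(\theta)=\theta$ and iterate $T$. The iterates decrease and are bounded below, so they converge pointwise to a profile $\psi^k$ of nondecreasing functions. Dominated convergence in \eqref{eq:root} gives $\psi^k=T\psi^k$. In particular $\psi^k$ is continuous. Let $y^k$ be its logit rule. Then $Y_i^k(\theta)=\Phi_i(\theta,\psi_i^k(\theta);\psi^k)$, so
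\[
\psi_i^k=\theta-h_i\lambda_i^k,\qquad\text{where }\lambda_i^k=g_{ik}'(Y_i^k).
\]

\emph{Step 3: the limit.} Let $e_k=\max_i\sup|g_i-g_{ik}|$. Since $Y_i^k$ maximizes $\lambda_i^kp-g_{ik}(p)$, we have $g_i(Y_i^k)+g_i^*(\lambda_i^k)-\lambda_i^kY_i^k\le2e_k$. By \eqref{eq:logit} and \eqref{eq:gap},
\[
\Gamma(\lambda^k)-J(y^k)\le\frac{\log(n+1)}k+2e_k\sum_i\E h_i\ \longrightarrow\ 0 .
\]
Thus $J(y^k)$ and $\Gamma(\lambda^k)$ both converge to $\max J$.

The functions $\psi_i^k$ are bounded uniformly in $k$. They are at most $\hi$. If $\psi_i^k(\theta)\le0$, then $Y_i^k(\theta)\le1/2$, so $\lambda_i^k(\theta)\le g_{ik}'(1/2)\le2$ and $\psi_i^k(\theta)\ge-2h_i(\lo)$.

By Helly's theorem, a subsequence of $\psi^k$ converges pointwise to a profile $\psi^*$ of nondecreasing functions with $\psi_i^*(\hi)=\hi$. Put $\lambda_i^*=(\theta-\psi_i^*)/h_i$ on $[\lo,\hi)$ and $\lambda_i^*(\hi)=0$. The function $g_i^*$ is continuous, and $0\le h_ig_i^*(\lambda_i^k)\le h_i\lambda_i^k$ is uniformly bounded. Dominated convergence gives $\Gamma(\lambda^*)=\max J$. Finally, $x$ maximizes $J$ exactly when all integrands in \eqref{eq:gap} vanish almost everywhere at $\lambda^*$. This is Theorem~\ref{thm:main}(ii).
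\end{proof}

\begin{lemma}\label{lem:ic}
Let $x$ be deterministic, with $X(r)<1$ for $r<\hi$. Suppose that each bidder has a measurable $q:\Theta\to[0,1]$ with
\[
q(v)\ge g(X(r|\theta))\ \text{ if }r\le v\le\theta,\qquad q(v)\le X(r|\theta)\ \text{ if }\theta\le v\le r .
\]
Then the full insurance mechanism with $\pi_r\equiv U(r)=\int_{\lo}^rq$ is feasible. Its revenue is $\E\sum_i[\theta_ix_i-h_iq_i]$.
\end{lemma}

\begin{proof}
Clearly $U\ge0$. If $r<\theta$, then $X(r|\theta)<1$, because all $P_\theta$ have the same null sets. By Lemma~\ref{lem:g}, reporting $r$ gives type $\theta$ the utility $U(r)+(\theta-r)g(X(r|\theta))\le U(\theta)$. If $r>\theta$, we evaluate the deviation under $P_\theta\in\Delta_\theta$. It gives at most $U(r)-(r-\theta)X(r|\theta)\le U(\theta)$. The revenue follows from \eqref{eq:rev} and $\int U\,dF=\int(1-F)q$.
\end{proof}

\begin{lemma}\label{lem:pure}
For every continuous allocation rule $y$ and every $\delta>0$, there is a deterministic rule $x$ with $|X_i(r|\theta)-Y_i(r|\theta)|\le\delta$ for all $i$, $r$ and $\theta$.
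\end{lemma}

\begin{proof}
Let $\omega$ be the fractional part of $N$ times the sum of all reports, and let $S_i=y_1+\dots+y_i$, with $S_0=0$. Give the object to bidder $i$ if $S_{i-1}\le\omega<S_i$.

Fix $i$, $r$, $\theta$ and a competitor $j$, and hold all coordinates of $z$ other than $z_j$ fixed. Cut the range of $z_j$ into intervals of length $1/N$ and one shorter remainder. On each full interval, $\omega$ is uniform on $[0,1)$ under Lebesgue measure. On the same interval $S_{i-1}$, $S_i$ and $p_i(z|\theta)$ vary by $o(1)$ as $N\to\infty$, uniformly in everything held fixed. So $(x_i-y_i)p_i$ has integral $o(1/N)$ on each full interval and $O(1/N)$ on the remainder. Sum over the intervals, integrate over the other coordinates, and take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]
Choose $c>0$ with $c\le y_i\le1-c$ for all $i$. By Lemma~\ref{lem:g}, every small $\delta\in(0,c)$ satisfies $g_i(p+\delta)\le p-\delta$ for all $p\in[c,1-c]$. Take $x$ from Lemma~\ref{lem:pure}, so that $X<1$, and put $q(v)=g(Y(v)+\delta)$. We apply \eqref{eq:mono} to $y$. If $r\le v\le\theta$, then
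\[
g(X(r|\theta))\le g(Y(r|\theta)+\delta)\le q(v).
\]
If $\theta\le v\le r$, then
\[
q(v)\le g(Y(r|\theta)+\delta)\le Y(r|\theta)-\delta\le X(r|\theta).
\]
Lemma~\ref{lem:ic} gives a feasible mechanism, and its revenue tends to $J(y)$ as $\delta\to0$.
\end{proof}

\section{Proofs for Section~\ref{sec:apps}}\label{app:apps}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Put $\psi_i=\theta-m_i$. Apply Proposition~\ref{prop:upper} with $\kappa_i=(1-\eps_i)\sigma_i/\eps_i$ and $\mu_i=\widetilde F_i-F_i$. Then $\kappa_i\mu_i/f_i=\sigma_im_i/\eps_i\le1$ and $(\mu_i/f_i)g_i(X_i)=m_iX_i$. So revenue is at most $\E\sum_i\psi_ix_i$, which gives the upper bound.

For the converse, note that $\ell_i$ is positive, nonincreasing and concave, so $\sigma_i$ is nondecreasing. With Assumption H, this makes $\psi_i$ continuous and increasing. Let $y$ be the logit rule of $\psi$ with parameter $\tau$. By \eqref{eq:logit}, it suffices to approach the revenue $\E\sum_i\psi_iy_i$ for each $\tau$.

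\emph{Step 1: construction.} Choose $c>0$ with $c\le y_i\le1-c$. Take a small $\delta\in(0,c/2)$ and the rule $x$ of Lemma~\ref{lem:pure}. Fix a bidder. Below $\theta^*$ we have $m=\eps/\sigma$, so $\sigma\ge\eps/h(\lo)>0$ there. From $\theta^*$ on we have $m=(1-\eps)h$.

Let $B\subset\Theta^{n-1}$ be a cube with a corner at $(\lo,\dots,\lo)$, and let $\beta(\theta)=P_\theta(B)$. As $B$ shrinks, $\beta/\mathrm{vol}(B)$ converges to $\ell$ in $C^1$. By concavity of $\ell$, a small enough $B$ satisfies $\beta<c/2$ and
\begin{equation}\label{eq:beta}
\frac{\beta(\theta)}{\beta(r)}-1\le-\sigma(r)(\theta-r)+\delta|\theta-r|\qquad\text{for all }\theta,r .
\end{equation}
Every report wins with probability above $c/2$ and loses with probability above $c/2$. So both events have positive probability outside $B$.

Define the transfers through the schedules $\pi_r$. For $r<\theta^*$, let
\[
\pi_r=b(r)\Big[\frac{\mathbf 1_B}{\beta(r)}-(1-\eps)\Big],\qquad b(r)=\frac{Y(r)+\delta}{\sigma(r)-\delta}.
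\]
Then $U(r)=0$ and $R(r)=\eps b(r)$. For $r\ge\theta^*$, let $\pi_r$ be the constant
\[
U(r)=(1-\eps)\int_{\theta^*}^r\big(Y(v)+\delta\big)dv .
\]
The transfers are bounded, and $U\ge0$.

\emph{Step 2: incentives.} Let type $\theta$ report $r$. We use \eqref{eq:mono} for $y$ in each of four cases.

If $r<\theta^*$ and $r<\theta$, the worst outcome is to lose outside $B$. By \eqref{eq:beta}, her utility is
\begin{align*}
&(1-\eps)\Big[b(r)\Big(\frac{\beta(\theta)}{\beta(r)}-1\Big)+(\theta-r)X(r|\theta)\Big]\\
&\qquad\le(1-\eps)(\theta-r)\big[Y(r)+\delta-b(r)(\sigma(r)-\delta)\big]=0 .
\end{align*}

If $\theta<r<\theta^*$, the worst outcome is to win outside $B$. Her utility is
\begin{align*}
&(1-\eps)\Big[b(r)\Big(\frac{\beta(\theta)}{\beta(r)}-1\Big)-(r-\theta)X(r|\theta)\Big]-\eps(r-\theta)\\
&\qquad\le(r-\theta)\Big\{(1-\eps)\big[b(r)(\sigma(r)+\delta)-Y(r)+\delta\big]-\eps\Big\}.
\end{align*}
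The square bracket is $O(\delta)$ uniformly in $r$. So this is negative for small $\delta$.

If $\theta^*\le r<\theta$, her utility is $U(r)+(1-\eps)(\theta-r)X(r|\theta)$. This is at most $U(\theta)$, because $X(r|\theta)\le Y(v)+\delta$ for $v\in[r,\theta]$.

If $r\ge\theta^*$ and $\theta<r$, her utility is $U(r)-(r-\theta)[(1-\eps)X(r|\theta)+\eps]$. For $v\in[\theta,r]$ we have $Y(v)+\delta\le X(r|\theta)+2\delta$. So $U(r)-U(\theta)\le(r-\theta)(1-\eps)[X(r|\theta)+2\delta]$, and the deviation is unprofitable once $2\delta\le\eps$.

\emph{Step 3: revenue.} As $\delta\to0$,
\[
\int(U+R)\,dF\ \longrightarrow\ \int_{\theta^*}^{\hi}(1-\eps)hY\,dF+\int_{\lo}^{\theta^*}\frac{\eps}{\sigma}\,Y\,dF=\int mY\,dF .
\]
By \eqref{eq:rev}, revenue tends to $\E\sum_i\psi_iy_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allpay}]
Take a feasible winner-favored mechanism, and put $c_r=\pi_r-\essinf\pi_r$. A report $r<\hi$ loses with positive probability, and each of its winning payoffs exceeds each of its losing payoffs by at least $r$. So $c_r\ge rx_r$ almost everywhere.

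By \eqref{eq:down} and \eqref{eq:contam}, $U'(r)\ge(1-\eps)\big(G(r|r)+P_r[sc_r]\big)$ almost everywhere, and $R(r)=\eps P_r[c_r]$. Since $U(\lo)\ge0$,
\[
\int(U+R)\,dF\ \ge\ \int\Big\{(1-\eps)h(r)G(r|r)+P_r\big[(\eps+(1-\eps)h(r)s)\,c_r\big]\Big\}dF(r).
\]
The weight on $c_r$ is nonnegative by hypothesis. So the right side is smallest at $c_r=rx_r$.

Under $t^A$ we have $c_r=rx_r$, and type $\theta$ obtains $(1-\eps)\theta G(r|\theta)-t^A(r)$ from a report $r<\hi$. Hence $U(\lo)=0$ and
\[
U'(r)=(1-\eps)\big(G(r|r)+rP_r[sx_r]\big).
\]
So $t^A$ attains the lower bound, and by \eqref{eq:rev} it maximizes revenue if it is feasible.

The derivative of type $\theta$'s utility in $r$ is $(1-\eps)[\theta G_1(r|\theta)-rG_1(r|r)]$. It is nonnegative for $r<\theta$ and nonpositive for $r>\theta$. So the truth is the best report below $\hi$, and it gives at least the zero utility of reporting $\lo$.

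It remains to price the report $\hi$, which wins almost surely. Charge it $\hi-U(\hi-)$. Type $\hi$ then obtains $U(\hi-)$, the supremum of her utilities from other reports. Affiliation gives $P_r[sx_r]\le0$, so $U'\le1$. Hence a type $\theta<\hi$ who reports $\hi$ obtains $U(\hi-)-(\hi-\theta)\le U(\theta)$.
\end{proof}

\end{document}
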